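# Maximin Selection Lotteries for General Utilities: An Approximation Scheme and a Complexity Dichotomy

Claude

*Autonomous unpublished manuscript*

## Abstract

Funding agencies increasingly choose among proposals by lottery. Goldberg, Fanti and Shah gave these lotteries a foundation: given an interval for the quality of each proposal, maximize the worst-case number of true top-$k$ proposals selected. Their algorithm, MERIT, requires this 0–1 utility, equal costs, and no information beyond the intervals. They left open how to remove these restrictions, and which utilities remain tractable. We give an efficient polynomial-time approximation scheme that handles every positional utility, indivisible costs and a limited number of extra comparisons at once. It never funds a proposal while rejecting one known to be better. We also prove that approximation is unavoidable. For a piecewise smooth utility of the percentile rank, an optimal lottery can be found in polynomial time if the utility is a step function. For every other such utility, including the Borda count, even finding a lottery within $n^{-2}$ of optimal is NP-hard, where $n$ is the number of proposals. Finally, we show that a funder who does not know its utility loses a factor of $\Theta(\log k/\log\log k)$ in the worst case. One budget-monotone lottery attains this bound for all budgets and utilities simultaneously.

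## 1 Introduction

Reviews of grant proposals, papers and job applications seldom determine a ranking. Several funders have responded by deciding close cases at random. Goldberg, Fanti and Shah [GFS25] showed how to derive such a lottery from first principles. Each proposal has a quality interval, any ranking consistent with the intervals may be the true one, and the funder maximizes its expected utility under the worst of these rankings.

Their solution, MERIT, counts how many of the true top $k$ proposals are funded. Under this utility the best proposal is worth the same as the $k$-th, and the $(k+1)$-st is worth nothing. A funder may care far more about its very best applicants, or may value quality on a sliding scale. Its applicants may also request different amounts, and its reviewers may supply comparisons that the intervals do not express. All three situations are posed as open problems in [GFS25]. We therefore ask: *For which objectives can a funder compute its maximin lottery, and what can it do for the others?*

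Our **key contributions** are as follows.

1. *An approximation scheme for every utility.* For any non-increasing scores assigned to ranks, any costs, and $c$ extra comparisons, we compute a $(1-\epsilon)$-optimal lottery in time $2^{O(1/\epsilon^2)}(1/\epsilon)^{O(c)}$ times a fixed polynomial (Theorem 2). Every outcome respects the budget and all known comparisons.

2. *A complexity dichotomy.* With equal costs, the problem is exactly solvable whenever the utility has a bounded number of tiers (Theorem 6). It is strongly NP-hard for the Borda count (Theorem 8). Among piecewise smooth utilities of the percentile rank, the step functions are the only tractable ones unless P = NP (Theorem 9). The others have no fully polynomial approximation scheme. The hardness concerns finding the lottery itself, without computing its value.

3. *The price of an unknown utility.* We give an explicit random ranking whose first $k$ proposals are within a factor $O(\log k/\log\log k)$ of optimal for every $k$ and every utility. No lottery has a better order of guarantee, even for a single known $k$ (Theorem 11).

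Section 2 gives background and Section 3 defines the model. Sections 4, 5 and 6 present the three contributions. Sections 7 and 8 cover related work and limitations. All proofs are in Appendix A.

## 2 Background and Approach

### 2.1 Existing Algorithms

The maximin problem is a game between the funder and an adversary who picks the ranking. MERIT solves it by linear programming, with the adversary's best response as a separation oracle. For the top-$k$ utility, a best response is one set of $k$ proposals, and scanning over a quality threshold finds it.

A general utility depends on all $n$ prefixes of the ranking, and the cheapest prefixes of different sizes need not be nested. The adversary then faces a scheduling problem with precedence constraints. With weighted completion time as the objective, such scheduling is NP-hard even for interval orders [AMMS11]. This does not settle the funder's problem, since the funder chooses the weights and never has to exhibit a best response.

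### 2.2 Our Approach

For the algorithm, we split the utility into parts that each span a bounded range. Within one part, the adversary needs only a number of thresholds that depends on $\epsilon$, and each choice of thresholds leaves an assignment problem. The funder then runs gradient ascent against this approximate adversary.

For hardness, we place a few wide intervals among many precisely known proposals. To first order, the optimal lottery makes the adversary indifferent between the two ends of each wide interval. The second-order term is a maximum cut problem, and the lottery reveals a subgradient of its convex envelope. Integrating these subgradients gives the maximum cut.

## 3 Problem Formulation

There are $n$ proposals with intervals $[\ell_i,u_i]$, numbered so that $\ell_1\ge\dots\ge\ell_n$. Let $A(i)=|\{j:\ell_j>u_i\}|$. The proposals strictly above $i$ are exactly $[A(i)]=\{1,\dots,A(i)\}$, and $A(i)<i$.

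The funder may also hold a set $E$ of $c$ extra comparisons. We say that $a$ *dominates* $b$ if $a\le A(b)$ or $(a,b)\in E$. A ranking $\sigma$ is *feasible* if $\sigma(a)<\sigma(b)$ whenever $a$ dominates $b$. Let $\Sigma$ be the set of feasible rankings. We assume it is nonempty and fix some $\sigma_0\in\Sigma$.

Proposal $i$ costs $\kappa_i>0$ and the budget is $K\ge\max_i\kappa_i$. A set is *affordable* if its total cost is at most $K$. By *unit costs* we mean $\kappa_i=1$ and $K=k\in[n]$. The *standard setting*, which is that of [GFS25], has unit costs and $E=\emptyset$. All input numbers are rational.

**Ex post validity.** A set is *valid* if, with each member $b$, it contains every proposal that dominates $b$. Unions of valid sets are valid, and so are prefixes of feasible rankings. A *valid lottery* is a distribution over affordable valid sets.

**Ex ante optimality.** A *scoring vector* $w_1\ge\dots\ge w_n\ge0$, with $w_1>0$, gives the utility of funding the proposal of each rank. A *drop* of $w$ is an index $j<n$ with $w_j>w_{j+1}$. For selection probabilities $p$, write $p(S)=\sum_{i\in S}p_i$. Let $T_j(\sigma)$ be the top $j$ proposals of $\sigma$, and put $w_{n+1}=0$. The expected utility is
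$$U_w(p,\sigma)=\sum_{i}p_i\,w_{\sigma(i)}=\sum_{j}(w_j-w_{j+1})\,p(T_j(\sigma)).\tag{1}$$
The funder maximizes $V_w(p)=\min_{\sigma\in\Sigma}U_w(p,\sigma)$ over valid lotteries. We call the maximum $\mathrm{OPT}$. MERIT is the case $w_j=\mathbf 1\{j\le k\}$, and the Borda count is $w_j=n-j$.

With unit costs, validity can be restored afterwards, as in [GFS25].

**Proposition 1 (Validity at no loss).** *Any ordering of the proposals can be turned into a feasible ranking in polynomial time so that no prefix loses utility, for any $w$ and any $\sigma\in\Sigma$. Hence, with unit costs, $\mathrm{OPT}$ is the maximum of $V_w(p)$ over $p\in[0,1]^n$ with $\sum_ip_i=k$. Any such $p$ yields a valid lottery that is at least as good.*

## 4 Efficient Algorithm

**Theorem 2 (Approximation scheme).** *For any intervals, scoring vector, costs, set of $c$ extra comparisons and $\epsilon\in(0,1/2]$, a deterministic algorithm outputs a valid lottery with worst-case utility at least $(1-\epsilon)\mathrm{OPT}$. Its running time is $2^{O(1/\epsilon^2)}(1/\epsilon)^{O(c)}$ times a fixed polynomial in the input length.*

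For fixed $\epsilon$, this is polynomial even with $O(\log n)$ extra comparisons.

### 4.1 Finding a Worst-Case Ranking

Fix $p\in[0,1]^n$. A feasible ranking is *$\alpha$-worst* for $w$ if $U_w(p,\sigma)\le\alpha V_w(p)$.

We first solve a relaxation exactly. A *grid* is a set $G\subseteq\{0,\dots,n\}$ that contains $0$. Let $A_G(i)$ be the largest grid point not exceeding $A(i)$. Let $\Sigma_G\supseteq\Sigma$ consist of the rankings that respect $E$ and place $[A_G(i)]$ before $i$ for every $i$.

**Lemma 3 (Exact solution on a grid).** *If $w$ has $r$ drops, then $U_w(p,\cdot)$ can be minimized over $\Sigma_G$ by solving at most $\binom{|G|+r-1}{r}(r+1)^c$ assignment problems. This remains true if given proposals are required to receive score $0$.*

Put $R=\lceil\epsilon^{-2}\rceil$. A scoring vector is *narrow* if it has at most $R$ distinct positive entries and they lie within a factor $(1+\epsilon)^R$ of one another. For narrow vectors a small grid suffices. We space the grid according to $p$, so that the proposals between two grid points carry little probability.

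**Lemma 4 (Narrow utilities).** *For a narrow vector, a $(1+2\epsilon)$-worst ranking can be found within the time bound of Theorem 2.*

The last step uses the random-offset decomposition of Sitters [Sit14], applied to the scores.

**Lemma 5 (Reduction to narrow utilities).** *For any $w$, an $\alpha(1+\epsilon)^2$-worst ranking can be computed from $\alpha$-worst rankings for at most $nR$ narrow vectors.*

### 4.2 Full Algorithm

The algorithm keeps an explicit valid lottery throughout, so no final rounding is needed. Its parameters are set in Appendix A.5.

> **Algorithm 1: Maximin lottery for a general utility**
>
> 1. Scale $w$ so that $w_1=1$. Start from the lottery $p^1=0$, which funds nothing.
> 2. For $t=1,\dots,N$:
>    - Find a near-worst ranking $\sigma^t$ for $p^t$ by Lemmas 3–5. Set $x^t_i=w_{\sigma^t(i)}$.
>    - Approximately project $p^t+\eta x^t$ onto the valid lotteries by solving knapsack problems. Call the result $p^{t+1}$.
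> 3. Output the uniform mixture of the lotteries $p^1,\dots,p^N$.

### 4.3 Exact Solutions

**Theorem 6 (Tiered utilities and discrete review scales).** *Suppose costs are unit, $w$ has $r$ drops, and the intervals have $g$ distinct upper endpoints. An optimal valid lottery can be computed in time $\min\{g^r,(r+1)^g\}\,(r+1)^c$ times a fixed polynomial.*

The polynomial-time theorem of [GFS25] is the case $r=1$, $c=0$. Theorem 6 also covers every scoring vector when the endpoints come from a fixed scale, such as scores from 1 to 10.

Many extra comparisons can be allowed if they are sparsely connected. An example is a collection of panels that each rank their own disjoint batch of proposals, where the consecutive comparisons form disjoint paths.

**Corollary 7 (Many comparisons).** *Suppose costs are unit and the graph $([n],E)$ has bounded treewidth. Up to a fixed polynomial factor, an optimal valid lottery can be found in time $n^{O(r)}$, and a $(1-\epsilon)$-optimal one in time $n^{O(1/\epsilon^2)}$.*

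## 5 Limits of Exact Computation

This section concerns the standard setting. Hardness is under polynomial-time Turing reductions.

**Theorem 8 (Hardness for the Borda count).** *For $w_j=n-j$, it is NP-hard to find selection probabilities $p$ with $V_w(p)\ge\mathrm{OPT}-n^{-2}$. This holds even when all endpoints are integers of magnitude $O(n)$.*

Selection probabilities can be estimated from samples. So even sampling from an optimal lottery in polynomial time would imply $\mathrm{NP}\subseteq\mathrm{BPP}$.

A *percentile utility* is given by a non-increasing function $f:[0,1]\to[0,\infty)$ through $w_j=f(j/n)$. We call $f$ *piecewise smooth* if it is twice continuously differentiable outside a finite set.

**Theorem 9 (Dichotomy).** *Fix a piecewise smooth percentile utility $f$.*

*(a) If $f$ takes finitely many values, an optimal valid lottery can be computed in polynomial time from the intervals, $k$ and $w$.*

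*(b) Otherwise it is NP-hard to find $p$ with $V_w(p)\ge\mathrm{OPT}-n^{-2}$. In particular, no algorithm is $(1-\epsilon)$-optimal in time polynomial in the input length and $1/\epsilon$, unless P = NP.*

The proof also excludes a fully polynomial scheme for $w_j=1/j$ and for $w_j=1/\log(1+j)$.

The source of hardness is a cut problem on points $(x_i,y_i)$, $i\in[s]$. Call two points *comparable* if one exceeds the other in both coordinates. Put $\pi_i=x_i+y_i$. Let $J_{ij}=|\pi_i-\pi_j|$ for comparable points and $J_{ij}=0$ otherwise, and define
$$Q(z)=\sum_{i<j}J_{ij}z_iz_j,\qquad z\in\{-1,1\}^s.$$

**Lemma 10 (Cuts of comparable points).** *Computing $\min_zQ(z)$ is NP-hard for integer points whose coordinates are distinct on each axis and polynomially bounded in $s$.*

In the reduction, $x_i$ and $y_i$ determine the upper and lower endpoints of a wide interval. The sign $z_i$ records which endpoint the adversary uses.

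## 6 Selection without a Known Utility

A funder may be unable to commit to a scoring vector, or may not yet know its budget. It can then draw a random feasible ranking and later fund its first $k$ proposals. This rule is valid, and it is monotone in the budget in the sense of [GFS25]. We work in the standard setting.

Let $L(m)$ be the least $t$ with $t!>m$, so that $L(m)=\Theta(\log m/\log\log m)$ as $m\to\infty$. Define the pools $P_t=\{i:A(i)<t!\}$.

> **Algorithm 2: Utility-free ranking lottery**
>
> 1. In each round $m=1,\dots,n$, toss a fair coin.
>    - On heads, draw the lowest-numbered proposal not yet drawn.
>    - On tails, choose $t$ uniformly from $[L(m)]$ and draw a uniform member of $P_t$, allowing repeats.
> 2. List the proposals in order of first draw, append the rest, and apply Proposition 1.

**Theorem 11 (Price of an unknown utility).**

*(a) For every $k$ and $w$, the first $k$ proposals of Algorithm 2 have worst-case expected utility at least $\mathrm{OPT}/(40L(k))$.*

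*(b) For every large $k$, there are intervals on which every lottery obtains only an $O(\log\log k/\log k)$ fraction of $\mathrm{OPT}$ for some scoring vector.*

By part (b), no single lottery, MERIT's included, is a constant-factor substitute for optimizing the funder's own utility.

## 7 Related Work

**Partial Lotteries.** The model and the top-$k$ algorithm are due to [GFS25]. Lemma 3 extends their threshold scan to several tiers. The same authors later studied lotteries that vary smoothly with cardinal review scores [GFS26], which is a different objective.

**Scheduling with Precedence Constraints.** Read backwards, the adversary's problem is to schedule unit jobs under an interval order with a general cost of completion time. Sitters [Sit14] gave an approximation scheme for interval orders with linear cost. Megow and Verschae [MV18] gave one for general cost without precedence constraints. Lemma 5 takes its decomposition from the former, and Lemma 4 follows the latter in rounding by weight. The doubling argument in Theorem 11 is that of Epstein et al. [ELM+12].

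**Games over Orderings.** Fokkink, Lidbetter and Végh [FLV19] solve a related search game, with a single hidden object, on series-parallel orders. Hellerstein, Lidbetter and Pirutinsky [HLP19] solve games through approximate best responses and obtain 2-approximate strategies for that game on general orders. Algorithm 1 uses the gradient method of Zinkevich [Zin03], with approximate projections in the manner of Kakade, Kalai and Ligett [KKL09].

**Maximum Cut.** Maximum cut is NP-hard on interval graphs [ABMR23] and on permutation graphs [FMOS23]. We borrow from those proofs the design of heavy vertex gadgets joined by light links. Lemma 10 needs its own gadget because the geometry dictates its weights.

## 8 Discussion

A funder with interval estimates can compute a near-optimal valid lottery for any positional utility. Among piecewise smooth percentile utilities, exact optimization is tractable precisely for tiered ones, unless P = NP.

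**Limitations.**

- The dependence on $\epsilon$ makes Theorem 2 a theoretical result. We report no experiments.
- Theorem 9 does not classify arbitrary sequences of scoring vectors.
- Costs restrict what can be funded but do not affect scores. With unequal costs, validity is a real restriction, and $\mathrm{OPT}$ is the optimum subject to it.
- We give no polynomial-time guarantee for an arbitrary number of unstructured comparisons.

**Future work.** It remains open whether tiered utilities can be solved with an exponent independent of the number of tiers. Our reduction uses intervals of unequal widths, so the case of equal widths is also open.

## Appendix A: Proofs

We use four published facts.

- Maximum cut in simple unweighted graphs is NP-hard [GJS76].
- Knapsack has a $(1-\delta)$-approximation in time polynomial in the input length and $1/\delta$ [IK75].
- A linear program with constraints of polynomial bit length can be solved exactly with polynomially many calls to a separation oracle [GLS88].
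- Systematic sampling expresses any $p\in[0,1]^n$ with integer sum $k$ as a mixture of at most $n+1$ sets of size $k$ [Mad49].

### A.1 Validity at no loss (Proposition 1)

While some $b$ is listed before a proposal $a$ that dominates it, exchange the two. Each prefix either stays the same or trades $b$ for $a$, and $w_{\sigma(a)}\ge w_{\sigma(b)}$ for all $\sigma\in\Sigma$. The integer $\sum_i\mathrm{position}(i)\,\sigma_0(i)\le n^3$ increases with each exchange, so the process ends in polynomial time.

To repair a set of at most $k$ proposals, list it first, run this process, and keep the first $k$. Apply this to each set produced by systematic sampling. ∎

### A.2 Exact solution on a grid (Lemma 3)

The drops divide the ranks into tiers $1,\dots,r+1$. The objective depends only on the map $\tau$ that sends each proposal to its tier. Call $(a,b)$ *required* if $a\le A_G(b)$ or $(a,b)\in E$. A map $\tau$ with the correct tier sizes comes from a ranking in $\Sigma_G$ exactly when $\tau(a)\le\tau(b)$ for all required pairs. For sufficiency, order each tier by $\sigma_0$.

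Enumerate grid points $g_1\le\dots\le g_r$, and a tier $h_e$ for each $e\in E$. Impose, for all $h\in[r]$ and all $e=(a,b)\in E$,
$$i\le g_h\Rightarrow\tau(i)\le h,\qquad A_G(i)>g_h\Rightarrow\tau(i)>h,\qquad \tau(a)\le h_e\le\tau(b).$$
These conditions restrict the tiers of each proposal separately, as does a requirement of score $0$. Minimizing $U_w$ subject to them is therefore an assignment problem.

Every solution respects the required pairs. This is clear for $E$. If $a\le A_G(b)$ and $\tau(b)=h\le r$, then $a\le A_G(b)\le g_h$, so $\tau(a)\le h$.

Conversely, the map of any ranking in $\Sigma_G$ satisfies the conditions for $g_h=\max\{A_G(i):\tau(i)\le h\}$ and $h_{(a,b)}=\tau(a)$. The number of choices enumerated is as stated. ∎

### A.3 Narrow utilities (Lemma 4)

Let $v$ be narrow with $J$ positive entries. Put $\Lambda=(1+\epsilon)^R$ and $P(a)=p([a])$. Let $\sigma^*$ be a worst ranking and set $a^*=\max\{A(i):\sigma^*(i)\le J\}$. We try every value of $a^*$ and keep the best ranking found, so we may assume that $a^*$ is known.

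Put $\theta=\epsilon P(a^*)/\Lambda$. Since $[a^*]\subseteq T_J(\sigma^*)$,
$$V_v(p)\ge v_JP(a^*)\ge v_1\theta/\epsilon.\tag{2}$$

**The grid.** Let $G$ contain $0$ and every $b$ that is the lower member of a pair $(a,b)\in E$. If $\theta>0$, then for each integer $z\ge0$ with $\theta(1+\epsilon)^z\le P(a^*)$, also add the least $g$ with $P(g)\ge\theta(1+\epsilon)^z$. Then $|G|=c+O(\epsilon^{-2})$.

If $a\le a^*$ and $g$ is the largest grid point not exceeding $a$, then
$$P(a)\le(1+\epsilon)P(g)+\theta.\tag{3}$$
This is trivial when $P(a)\le\theta$. Otherwise, use the largest $z$ with $\theta(1+\epsilon)^z\le P(a)$.

By Lemma 3, find the best $\sigma'\in\Sigma_G$ that gives score $0$ to every $i$ with $A(i)>a^*$. As $v$ has at most $R$ drops, this takes at most $2^{|G|+R}(R+1)^c$ assignment problems. The ranking $\sigma^*$ is a candidate, so $U_v(p,\sigma')\le V_v(p)$.

**Repair.** For each $j$, write $T_j=T_j(\sigma')$ and $a_j=\max_{i\in T_j}A(i)$. Put $C_j=T_j\cup[a_j]$. Let $g$ be the largest grid point not exceeding $a_j$. Then $[g]\subseteq T_j$.

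The set $C_j$ is valid. Every member $i$ has $A(i)\le a_j$, which handles the intervals. For $E$, the prefix $T_j$ respects $E$, and the added proposals lie in $(g,a_j]$. That range contains no grid point, and hence no lower member of a pair in $E$.

List $C_1$, then $C_2\setminus C_1$, and so on, each in the order $\sigma_0$. The resulting ranking $\sigma$ is feasible, and $T_j(\sigma)\subseteq C_j$. For $j\le J$ we have $a_j\le a^*$, so (3) gives
$$p(C_j)\le p(T_j)+P(a_j)-P(g)\le(1+\epsilon)p(T_j)+\theta.$$
By (1) and (2), $U_v(p,\sigma)\le(1+\epsilon)U_v(p,\sigma')+v_1\theta\le(1+2\epsilon)V_v(p)$. ∎

### A.4 Reduction to narrow utilities (Lemma 5)

Round each positive $w_j$ up to the next power $w'_j=(1+\epsilon)^{e_j}$, and leave zero entries unchanged. For an offset $o\in\{0,\dots,R-1\}$, group the positive entries by the value of $\lfloor(e_j-o)/R\rfloor$. This gives consecutive nonempty blocks $(J_{b-1},J_b]$, with $J_0=0$. Define the narrow vectors
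$$v^b_j=\begin{cases}w'_{\max\{j,\,J_{b-1}+1\}}&j\le J_b,\\0&j>J_b.\end{cases}$$

Let $\sigma^b$ be $\alpha$-worst for $v^b$. In stage $b=1,2,\dots$, go through the first $J_b$ proposals of $\sigma^b$ in order and list those not yet listed. Finish with the remaining proposals in the order $\sigma_0$. A proposal is listed only after all that dominate it, so the resulting ranking $\sigma$ is feasible.

A proposal listed in stage $b$ has final rank at least $\max\{\sigma^b(i),J_{b-1}+1\}$. Its score under $w'$ is therefore at most $v^b_{\sigma^b(i)}$. Proposals listed after the last stage score $0$. If $\sigma^*$ is a worst ranking for $w$, it follows that
$$U_w(p,\sigma)\le\sum_bU_{v^b}(p,\sigma^b)\le\alpha\sum_ip_i\sum_bv^b_{\sigma^*(i)}.$$

If $w_j=0$, then $\sum_bv^b_j=0$. Otherwise this sum is $w'_j$ plus the first entry of each later block. Those entries are bounded by distinct powers $(1+\epsilon)^e$ with $e<e_j$ and $e\equiv o-1\pmod R$. Averaged over $o$, their total is at most
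$$\frac1R\sum_{e<e_j}(1+\epsilon)^e=\frac{w'_j}{R\epsilon}\le\epsilon w'_j.$$
So some offset gives $U_w(p,\sigma)\le\alpha(1+\epsilon)^2V_w(p)$. We try all $R$ offsets. ∎

### A.5 Approximation scheme (Theorem 2)

Scale so that $w_1=1$, and let $p^*$ be optimal. Every undominated proposal forms an affordable valid set, and every feasible ranking starts with one. Choosing one uniformly shows that $\mathrm{OPT}\ge1/n$.

**Linear optimization.** Given $y\in\mathbb Q^n$, we can maximize $\sum_{i\in S}y_i$ over affordable valid sets $S$ to within an additive $\delta$. Enumerate a number $g\in\{0,\dots,n\}$. Force $[g]$ into $S$ and force every $i$ with $A(i)>g$ out. For each $(a,b)\in E$, also enumerate whether to force $a$ in or $b$ out.

Every set that obeys these choices is valid, and every valid set obeys one of the $(n+1)2^c$ choices. Discard choices that are inconsistent or exceed the budget. Each remaining choice leaves a knapsack problem on the free proposals with $y_i>0$. We solve it to relative accuracy $\delta/(1+\|y\|_1)$.

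**Projection.** Let $q=p^t+\eta x^t$ and start from $p=p^t$. Optimize in the direction $q-p$ with accuracy $\delta/2$, and let $\chi$ be the indicator vector of the set found. If $\langle q-p,\chi-p\rangle>\delta/2$, replace $p$ by $p+\frac{\delta}{2n}(\chi-p)$ and repeat.

Each step lowers $\|q-p\|_2^2$, initially at most $\eta^2n$, by at least $\delta^2/(4n)$. When the process stops, $\langle q-p,p^*-p\rangle\le\delta$. Its output $p^{t+1}$ is thus an explicit valid lottery with
$$\|p^{t+1}-p^*\|_2^2\le\|q-p^*\|_2^2+2\delta\le\|p^t-p^*\|_2^2-2\eta\langle x^t,p^*-p^t\rangle+\eta^2n+2\delta.$$

**Ascent.** Take $\eta=\epsilon/n^2$, $\delta=\eta\epsilon/n$ and $N=\lceil n^4/\epsilon^2\rceil$. Summing over $t$ gives
$$\frac1N\sum_t\langle x^t,p^*-p^t\rangle\le\frac{n}{2\eta N}+\frac{\eta n}2+\frac\delta\eta\le\frac{2\epsilon}n\le2\epsilon\,\mathrm{OPT}.$$
We have $\langle x^t,p^*\rangle\ge\mathrm{OPT}$. By Lemmas 4 and 5, $\langle x^t,p^t\rangle\le\alpha V_w(p^t)$ with $\alpha=(1+2\epsilon)(1+\epsilon)^2$. Since $V_w$ is concave, the uniform mixture has value at least $(1-2\epsilon)\mathrm{OPT}/\alpha$.

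The number of steps and all bit lengths are polynomial in the input length and $1/\epsilon$. Dividing $\epsilon$ by a constant at the outset completes the proof. ∎

### A.6 Exact solutions (Theorem 6 and Corollary 7)

Take $G=\{A(i):i\in[n]\}$, which contains $A(1)=0$. Then $\Sigma_G=\Sigma$ and $|G|\le g$. Also, $\binom{g+r-1}{r}\le\min\{g^r,(r+1)^g\}$. Lemma 3 is thus an exact separation oracle for the program
$$\max\Big\{\nu:\ \nu\le U_w(p,\sigma)\ \text{for all }\sigma\in\Sigma,\ \ p\in[0,1]^n,\ \ \sum_ip_i=k\Big\}.$$
Solving it and applying Proposition 1 proves Theorem 6.

For Corollary 7, enumerate only $g_1,\dots,g_r$ in Lemma 3. Enforce $\tau(a)\le\tau(b)$ on $E$ by dynamic programming over a tree decomposition. A state records the tiers of the proposals in the current bag, and the number of already processed proposals outside the bag in each tier. This gives an exact oracle in time $n^{O(r)}$, and hence the first claim.

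For the second, use this oracle on the narrow vectors of Lemma 5. Run the ascent of A.5 over all sets of at most $k$ proposals, where linear optimization is just sorting. Apply Proposition 1 at the end. ∎

### A.7 Cuts of comparable points (Lemma 10)

Take a graph on $[N]$ with $m\ge1$ edges. Put $S=100mN$ and $\mu=mNS^2$. We place several copies of a point at each of certain integer *sites*.

**Construction.** The gadget of vertex $v$ has four sites, at the following offsets from $(vS,-vS)$.

| site | offset | $\pi$ | copies |
|---|---|---|---|
| 1 | $(2,6)$ | 8 | $2\mu$ |
| 2 | $(4,2)$ | 6 | $\mu$ |
| 3 | $(6,8)$ | 14 | $\mu$ |
| 4 | $(8,4)$ | 12 | $2\mu$ |

Each edge $v<v'$ has a *link* site at $(v'S+3,\,-vS+5)$, with $\lfloor S/(v'-v)\rfloor$ copies.

Let $s$ be the total number of points. Shift the $i$-th point by $(i,-i)/(s+1)$. This preserves $\pi$, makes all coordinates distinct, and makes copies of a site incomparable. It preserves all relations between a gadget site and any other site. Multiplying by $s+1$ then gives integer points. We compute before this scaling.

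**Gadgets.** Different gadgets are incomparable. Within a gadget, the comparable pairs of sites are $\{1,3\}$, $\{2,3\}$ and $\{2,4\}$. The function $Q$ is affine in the sum of the signs at any one gadget site. So some minimizer gives all copies of each gadget site the same sign.

If the four signs of a gadget are $\zeta_1,\dots,\zeta_4$, its internal contribution is
$$\mu^2(12\zeta_1\zeta_3+8\zeta_2\zeta_3+12\zeta_2\zeta_4).$$
This equals $-32\mu^2$ when $\zeta_1=\zeta_2=-\zeta_3=-\zeta_4$, and is at least $16\mu^2$ larger otherwise.

There are at most $mS$ link points, and each weight involving a link is at most $NS$. The interaction of one gadget with all links is therefore at most $6\mu\cdot mS\cdot NS=6\mu^2$ in absolute value. Resetting a gadget changes this interaction by at most $12\mu^2<16\mu^2$. Hence, in our minimizer, gadget $v$ has signs $(z_v,z_v,-z_v,-z_v)$ for some $z_v$.

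**Links.** A link point of $v<v'$ has $\pi=\Delta+8$, where $\Delta=(v'-v)S$. Its contributions, to be multiplied by its own sign, are as follows.

- It lies above site 1 of $v'$, which contributes $2\mu\Delta z_{v'}$.
- It lies above sites 2 and 4 of $v$, which contribute $\mu(10-\Delta)z_v$.
- It lies above all sites of each gadget $t$ with $v<t<v'$. Each such gadget contributes $16\mu z_t$.

It is incomparable with every other gadget point. With its better sign, it therefore contributes $-\mu\Delta|2z_{v'}-z_v|$, up to an error of $16N\mu$. The factor $|2z_{v'}-z_v|$ is $3$ if the edge is cut and $1$ otherwise.

The number of copies times $\Delta$ lies in $(S^2-NS,S^2]$. Replacing it by $S^2$, the total error over all edges is at most $19mNS\mu=0.19\mu S^2$. Pairs of link points contribute at most $(mS)^2NS/2\le0.01\mu S^2$ in absolute value. If $\mathrm{MC}$ is the size of a maximum cut, we conclude that
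$$\big|\min Q+32N\mu^2+\mu S^2(m+2\,\mathrm{MC})\big|\le0.2\,\mu S^2.$$
So $\min Q$ determines $\mathrm{MC}$. ∎

### A.8 Hardness for the Borda count (Theorem 8)

Take an instance of Lemma 10, and put $W=\sum_{i<j}J_{ij}\ge1$ and $T=20W$. Note that $|Q|\le W$.

**Step 1: subgradients determine $\min Q$.** For $\tau\in[-1,1]$, let $H(\tau)$ be the minimum of $\mathbb E\,Q(z)$ over random sign vectors with $\mathbb Ez_i=\tau$ for all $i$. Then $H(1)=W$. Mixing a minimizer with its negative shows that $H(0)=\min Q$.

The function $H$ is $2W$-Lipschitz, because the means can be moved from $\tau$ to $\tau'$ by changing each sign with probability $|\tau-\tau'|/2$. By linear programming duality,
$$H(\tau)=\max_{\xi\in\mathbb R^s}\Gamma_\tau(\xi),\qquad\text{where}\quad\Gamma_\tau(\xi)=\min_z\Big[Q(z)+\sum_i\xi_i(z_i-\tau)\Big].$$

Suppose that for each $t=0,\dots,T-1$ we can find $\xi^t$ with
$$\Gamma_{t/T}(\xi^t)\ge H(t/T)-\delta,\qquad\delta=1/(5T).\tag{4}$$
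Put $\lambda_t=\sum_i\xi^t_i$. Since $H(\tau')\ge\Gamma_{\tau'}(\xi^t)=\Gamma_{t/T}(\xi^t)-(\tau'-t/T)\lambda_t$, we get
$$H\big(\tfrac{t+1}T\big)-H\big(\tfrac tT\big)\ge-\tfrac{\lambda_t}T-\delta,\qquad H\big(\tfrac tT\big)-H\big(\tfrac{t-1}T\big)\le-\tfrac{\lambda_t}T+\delta.$$
Summing each inequality over $t$ and using the Lipschitz bound gives
$$\Big|\min Q-W-\frac1T\sum_t\lambda_t\Big|\le T\delta+\frac{4W}T=0.4.$$
This determines the integer $\min Q$. It remains to obtain (4) from a near-optimal lottery.

Fix $t$ and put $\tau=t/T$. Choosing each $z_i$ opposite in sign to $\xi_i$ shows that
$$\Gamma_\tau(\xi)\le W-\|\xi\|_1/T.\tag{5}$$

**Step 2: the instance.** Put $\rho=(1-\tau)/2\in[\frac1{2T},\frac12]$ and $C=T^2-t^2\ge1$. Let $D$ be a large multiple of $2T$. In the rest of this proof, $O(\cdot)$ hides a fixed polynomial in $s$ that does not depend on $D$. We take $D$ to be a sufficiently large polynomial in $s$.

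There are $2D$ *precise* proposals, whose intervals are the single half-integer points of $(-D,D)$. There are also $s$ *wide* proposals, indexed by $i\in[s]$, with integer endpoints
$$u_i=\rho D+2T(T-t)x_i,\qquad\ell_i=-(1-\rho)D+2T(T+t)y_i.$$
The budget is $k=D$, and $n=2D+s$. Doubling all endpoints makes them integers of magnitude at most $n$.

For large $D$ we have $-D<\ell_i<0$ and $s<u_i<D$. The widths $D_i=u_i-\ell_i$ satisfy
$$D_i=D+O(1),\qquad u_i+\ell_i=-\tau D+O(1),\qquad u_i-\rho D_i=C\pi_i.\tag{6}$$

Let $q\in[0,1]^s$ be the selection probabilities of the wide proposals, and put $\theta=\sum_iq_i$. The precise proposals are totally ordered, so the remaining mass $D-\theta$ is best placed on the highest of them. Write $V(q)$ for the resulting worst-case utility. Then $\mathrm{OPT}=\max_qV(q)$, and any $p$ with wide part $q$ has $V_w(p)\le V(q)$.

**Step 3: the payoff.** In a feasible ranking, let $D+h_i$ be the number of precise proposals below wide proposal $i$. The integers $h_i\in[\ell_i,u_i]$ can be chosen independently, because all wide intervals overlap.

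Borda utility is the sum, over all pairs, of the selection probability of the higher-ranked member. The pairs that join $i$ to precise proposals contribute $q_i(D+h_i)+D-\max\{h_i,\theta\}$. The pairs of precise proposals contribute
$$(D-\tfrac12)(D-\theta)+\int_\theta^D(\lfloor x\rfloor+\tfrac12)\,dx.$$
The terms $\pm D\theta$ cancel, so the utility is
$$\varphi(\theta)+\sum_i\big[q_ih_i-\max\{h_i,\theta\}\big]+\sum_{i<j}q_{\text{higher of }i,j},\tag{7}$$
where $\varphi$ is $O(1)$-Lipschitz on $[0,s]$.

For a sign vector $z$, the *extreme ranking* $z$ takes $h_i=u_i$ if $z_i=1$, and $h_i=\ell_i$ if $z_i=-1$. Let $o_{ij}(z)$ be $1$ if it places $i$ above $j$, and $-1$ otherwise. Its utility (7) is
$$U(q,z)=\varphi(\theta)+\sum_i\frac{q_i(u_i+\ell_i)-u_i-\theta+z_i(q_iD_i-u_i+\theta)}2+\sum_{i<j}\frac{q_i+q_j+(q_i-q_j)o_{ij}(z)}2.\tag{8}$$

Put $\alpha_{ij}=\operatorname{sign}(x_i-x_j)$ and $\beta_{ij}=\operatorname{sign}(y_i-y_j)$. Checking the four sign patterns gives
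$$o_{ij}(z)=\frac{z_i-z_j}2+\frac{(\alpha_{ij}-\beta_{ij})(z_i+z_j)}4+\frac{(\alpha_{ij}+\beta_{ij})(1+z_iz_j)}4.$$
Since $(\pi_i-\pi_j)(\alpha_{ij}+\beta_{ij})=2J_{ij}$, there is an explicit vector $b$ with entries $O(1)$ such that
$$\sum_{i<j}(\pi_i-\pi_j)\,o_{ij}(z)=\tfrac12\big(W+Q(z)+\langle b,z\rangle\big).\tag{9}$$

**Step 4: expansion.** Define
$$\theta^0=\frac{\sum_iu_i/D_i}{1+\sum_i1/D_i},\qquad q^0_i=\frac{u_i-\theta^0}{D_i}.$$
Then $\sum_iq^0_i=\theta^0=O(1)$. At $q=q^0$, the coefficient of every $z_i$ in the first sum of (8) vanishes. By (6),
$$q^0_i=\rho+(C\pi_i-\theta^0)/D+O(D^{-2}).$$
So (8) and (9) give
$$U(q^0,z)=\text{const}+\frac C{4D}\big(Q(z)+\langle b,z\rangle\big)+O(D^{-2}).$$

For any $q\in[0,1]^s$, (6) and (8) also give
$$U(q,z)-U(q^0,z)=\frac D2\sum_i(q_i-q^0_i)(z_i-\tau)+O(\|q-q^0\|_1).$$
Now change variables to $\xi=b+\frac{2D^2}C(q-q^0)$. There is a number $B$, independent of $q$ and $z$, such that
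$$\frac{4D}C\,U(q,z)=B+Q(z)+\sum_i\xi_i(z_i-\tau)+O\Big(\frac{1+\|\xi\|_1}D\Big).\tag{10}$$

**Step 5: reading off (4).** Let $\xi^*$ maximize $\Gamma_\tau$. Since $H(\tau)\ge-W$, (5) gives $\|\xi^*\|_1\le2WT$. The corresponding $q^*$ has entries $\rho+O(1/D)$, so it lies in $[\frac1{4T},1-\frac1{4T}]^s$.

Against $q^*$, every worst ranking is extreme. Indeed, suppose $\ell_i<h_i<u_i$. Move $i$ to $\ell_i$ if $h_i\le\theta$, and to $u_i$ otherwise. Its bracket in (7) falls by at least $\min\{q^*_i,1-q^*_i\}\ge1/(4T)$, while the last sum changes by only $O(1/D)$. Hence (10) gives
$$\frac{4D}C\,\mathrm{OPT}\ge B+H(\tau)-O(1/D).$$

Suppose we are given $p$ with $V_w(p)\ge\mathrm{OPT}-n^{-2}$. Compute $\xi$ from its wide part $q$. Since $V_w(p)\le V(q)\le\min_zU(q,z)$ and $n\ge2D$, (10) yields
$$\Gamma_\tau(\xi)\ge H(\tau)-O\big((1+\|\xi\|_1)/D\big).$$
For large $D$, this and (5) force $\|\xi\|_1=O(1)$. The error is then $O(1/D)\le\delta$, which is (4). ∎

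### A.9 Dichotomy (Theorem 9)

Part (a) follows from Theorem 6.

For (b), if $f'$ vanished wherever $f$ is smooth, then $f$ would take finitely many values. So there is a rational $x_0\in(0,1)$ with $f'(x_0)=-\gamma<0$ and with $f''$ bounded near $x_0$.

Take a Borda instance with $n_0$ proposals and budget $k_0$. Choose $n=\Theta(n_0^5)$, with a large constant, so that $a=x_0n$ is an integer. Add $a$ proposals above all the original ones and $n-a-n_0$ below them. Set $k=a+k_0$.

By Proposition 1, any lottery can be replaced without loss by one over valid sets of size $k$. Each such set consists of the $a$ upper proposals and $k_0$ original ones. Let $p'$ be the resulting selection probabilities of the original proposals.

The original proposals occupy ranks $a+1,\dots,a+n_0$. For $j\le n_0$,
$$w_{a+j}=f(x_0)-\gamma j/n+O(n_0^2/n^2).$$
The worst-case utility is therefore
$$\text{const}+\frac\gamma n\Big(V_{\mathrm{Borda}}(p')+O(n_0^3/n)\Big).$$
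A lottery within $n^{-2}$ of optimal thus gives a Borda lottery within $O(n_0^3/n)\le n_0^{-2}$ of optimal. Theorem 8 now applies. Since $\mathrm{OPT}\le nf(0)$, a fully polynomial scheme would achieve this accuracy in polynomial time.

For $w_j=1/j$ and $w_j=1/\log(1+j)$, take $a=n/2$. Then $w_{a+j}=w_a-\gamma_a\,(j+O(j^2/a))$, with $1/\gamma_a$ polynomial in $a$. The same argument applies with an inverse polynomial accuracy. ∎

### A.10 Price of an unknown utility (Theorem 11)

**(a)** Put $L=L(k)$, and let $p_i$ be the probability that $i$ is drawn in the first $k$ rounds. The proposals so drawn are among the first $k$ listed. By Proposition 1, it suffices to bound $V_w(p)$.

Let $p^*$ be optimal, and let $m_j$ be the least value of $p^*(S)$ over valid sets $S$ of size $j$. Any valid set with at least $j$ members contains a valid set of size $j$, namely its first $j$ members under $\sigma_0$.

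*Claim 1: $\mathrm{OPT}\le4\sum_j(w_j-w_{j+1})m_j$.*

Choose an integer $z_0$ such that $2^{z_0}$ is below every positive $p^*_i$. For $z\ge z_0$, let $S_z$ be a largest valid set with $p^*(S_z)\le2^z$. List $S_{z_0}$, then the new members of $S_{z_0+1}$, and so on, each in the order $\sigma_0$. This ranking is feasible.

Let $z\ge z_0$ be least with $2^z\ge m_j$. Then $|S_z|\ge j$, so the top $j$ lie in $S_{z_0}\cup\dots\cup S_z$. This union has weight $0$ if $m_j=0$. Otherwise its weight is less than $2^{z+1}<4m_j$. The claim follows from (1).

*Claim 2: every valid set $S$ of size $j$ has $m_j\le10L\,p(S)$.*

Let $a=\max_{i\in S}A(i)$, so that $[a]\subseteq S$. If $X$ of the first $k$ coins are heads, then at least $\min\{a,X\}\ge X\min\{a,k\}/k$ members of $[a]$ are drawn. Hence $p(S)\ge\min\{a,k\}/2$. If $a\ge k/2$, then $m_j\le k\le4p(S)$ and we are done.

Otherwise let $t$ be least with $t!>a$. Then $S\subseteq P_t$ and $t!-1\le La$. Also $t\le L(m)$ in each of the at least $k/2$ rounds $m\in[k/2,k]$. In each of these rounds, independently, a given $i\in P_t$ is drawn on tails with probability at least $1/(2L|P_t|)$. Put $\beta=\min\{1,k/|P_t|\}$. Then
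$$p_i\ge1-e^{-k/(4L|P_t|)}\ge\frac\beta{8L},\qquad\text{so}\qquad j\beta\le8L\,p(S).$$

The $j$ members of $P_t$ with the smallest $p^*_i$ have total weight at most $j\beta$. Together with the proposals numbered below $t!$, they form a valid set. Thus $m_j\le La+j\beta\le10L\,p(S)$, which proves Claim 2.

Applying Claim 2 to each prefix in (1), and then Claim 1, gives $V_w(p)\ge\mathrm{OPT}/(40L)$.

**(b)** Let $M$ be the largest integer with $M^{M+1}\le k$, so that $M=\Theta(\log k/\log\log k)$. Take a chain of $k$ point intervals at $-1,\dots,-k$. For each $t\in[M]$, add a group of $2^tk$ copies of the interval $[-k-1,\,-M^t-\tfrac12]$. A member of group $t$ is dominated by exactly the first $M^t$ chain proposals, and it dominates nothing.

Any lottery gives some group $t$ total probability at most $k/M$. Put $j=2^tM^{t+1}\le2^tk$, and let $w$ be the indicator of the top $j$ ranks. The first $M^t$ chain proposals and the $j$ least likely members of group $t$ form a valid set. Its weight is at most $M^t+j/(2^tM)=2M^t$. The lottery's worst-case utility is therefore at most $2M^t$.

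Now give probability $1/2$ to each chain proposal and $2^{-t-2}$ to each member of groups $1,\dots,t$. The total is at most $k$. Consider any valid set of size $j$. If it meets a later group, it contains $M^{t+1}$ chain proposals and has weight at least $M^{t+1}/2$. If not, it has weight at least $j2^{-t-2}=M^{t+1}/4$.

So $\mathrm{OPT}\ge M^{t+1}/4$, and the given lottery obtains at most an $8/M$ fraction of it. ∎
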